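\documentclass[a4paper,11pt,oneside]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\arabic*)}}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\fK}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
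\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{Zeros of the Shapovalov polynomial\\ and blocks of Yetter-Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter*{Preface}
\addcontentsline{toc}{chapter}{Preface}

Let $Q$ be a connected graded Hopf algebra in the category $\cC$ of Yetter-Drinfeld modules over a Hopf algebra $H$. Each irreducible $U\in\cC$ induces a Yetter-Drinfeld module $\cI(U)=Q\ot U$ over $Q$, which plays the role of a Verma module. For finite-dimensional Nichols systems of diagonal type, Wolf \cite[Theorem 5.2.19]{W} proved that $\cI(U)$ is irreducible exactly if the Shapovalov polynomial does not vanish at $U$; see also \cite{HY}. We show that this is the first case of a theorem about the \emph{order} of vanishing. The theorem requires neither diagonal type, nor reflections, nor generation in degree one.

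Assume that the ground field is algebraically closed of characteristic zero, that $H$ is semisimple and that $Q$ is finite-dimensional. With $S$ the antipode of $Q\#H$, put
\[
P_U(t)=\frac{1}{\dim U}\sum_{n\ge0}t^n\tr\bigl(c_{U,Q}c_{Q,U}(S^2\ot\id)\,\big|\,Q(n)\ot U\bigr),
\]
and let $d(U)$ be the order of vanishing of $P_U$ at $t=1$. In diagonal type $d(U)$ is the number of factors of Wolf's polynomial that vanish at $U$ (Proposition \ref{prop_diag}).

\begin{thm*}
Let $d=d(U)$ and let $\fb$ be the block of the category of finite-dimensional Yetter-Drinfeld modules over $Q$ that contains $\cI(U)$.
\begin{enumerate}
\item We have $d(W)=d$ whenever $\cI(W)$ belongs to $\fb$.
\item The block $\fb$ is semisimple if $d=0$, tame of infinite type if $d=1$, and wild if $d\ge2$.
\item There is $m\ge1$ such that, for every irreducible $L$ in $\fb$, graded with lowest degree $0$, the graded character $(1-z^m)^d\ch L$ is a $\ZZ[z]$-linear combination of the characters $\ch\cI(W)$. No exponent smaller than $d$ has this property.
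\item The object $\cI(U)$ has length at least $d+1$ and complexity at least $d$. Both bounds are attained if $d\le1$.
\end{enumerate}
\end{thm*}

Parts (1) and (3) are Theorem \ref{thm_char}. Parts (2) and (4) are Theorem \ref{thm_type} together with Propositions \ref{prop_length} and \ref{prop_cx}.

The closest earlier work is Vay's \cite{V2}. In diagonal type he proves a linkage principle, describes the blocks, proposes the number of vanishing factors as a degree of atypicality, and gives a character formula when this number is $1$. Beyond diagonal type he showed that an induced module is irreducible if and only if it is projective \cite{V1}. Formulas of the shape (3) were found by computer for the $72$-dimensional Nichols algebra of the tetrahedron \cite{FG}. The representation type was known for particular families. Doubles of generalized Taft algebras are tame \cite{EGST}. The non-semisimple blocks of small quantum groups of simple Lie algebras other than $\mathfrak{sl}_2$ are wild, under restrictions on the root of unity \cite{FW,Ku}. The double attached to the $12$-dimensional Fomin-Kirillov algebra is wild \cite{PV}.

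Our approach is modelled on Brauer's theory of blocks, with $d$ in the role of the defect. Following Jantzen and \cite{AJS}, we deform the induced modules in one parameter. The Drinfeld double then becomes a symmetric order whose Schur elements are the $P_U$ (section \ref{sect_form}). The main step is Proposition \ref{prop_sl2}: the graded traces on the deformed modules have an $\mathfrak{sl}_2$-symmetry, which interchanges the deformation parameter and the variable recording the degree. It was suggested by the action of the modular group on the centre of a factorizable Hopf algebra \cite{LM}; see \cite{LQ} for an $\mathfrak{sl}_2$-action on the centre of small quantum groups. Neither of these actions is used in the proofs.

We expect that the complexity of $\cI(U)$ always equals $d$, but for $d\ge2$ we only prove the lower bound. Unlike \cite{W}, we do not treat positive characteristic. Arbitrary $H$ is allowed only in Corollary \ref{cor_diag}, which concerns diagonal type.

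\chapter{Introduction}

Section \ref{sect_prelim} fixes notation and collects formulas for integrals. Section \ref{sect_wild} provides the criterion by which we will recognize wild blocks.

Let $\fK$ be an algebraically closed field of characteristic zero. Modules over finite-dimensional algebras are assumed to be finite-dimensional.

\section{Preliminaries}\label{sect_prelim}

Let $H$ be a semisimple Hopf algebra over $\fK$ and $\cC={}^H_H\YD$. Then $H$ is cosemisimple, its antipode is an involution, and $\cC$ is semisimple \cite{Ra}. Let $\cX$ be a set of representatives of the finitely many irreducible objects of $\cC$. By \cite{EG} there is $n_H\ge1$ such that
\begin{equation}\label{eq_exp}
h_1h_2\cdots h_{n_H}=\varepsilon(h)1\qquad\text{for all }h\in H,
\end{equation}
where subscripts are Sweedler indices. We abbreviate $c^2_{V,W}=c_{W,V}c_{V,W}$ for the double braiding of $\cC$.

Let $Q=\bigoplus_{n=0}^NQ(n)$ be a finite-dimensional graded Hopf algebra in $\cC$ with $Q(0)=\fK$ and $Q(N)\ne0$. It is a local Frobenius algebra with one-dimensional socle $Q(N)=\fK y$, see \cite[Proposition 1.1.26, Corollary 1.1.27]{W}. Let $\phi\in Q^*$ be the coefficient of $y$.

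Let $A=Q\#H$, with antipode $S$. For $b\in Q$ we write $b^{(1)}\ot b^{(2)}$ for the coproduct in $Q$, so that
\[
b_1\ot b_2=b^{(1)}(b^{(2)})_{-1}\ot(b^{(2)})_0,\qquad S_Q(b)=b_{-1}S(b_0).
\]
The graded Hopf algebra automorphism $S^2$ has finite order \cite{Ra} and fixes $H$ pointwise. Hence it restricts to an automorphism of $Q$ in $\cC$.

\begin{notation}
Let $\ell\in H$ and $\lambda_H\in H^*$ be the two-sided integrals with $\varepsilon(\ell)=\lambda_H(\ell)=1$. Put $\Lambda=y\ell$ and $\lambda(bh)=\phi(b)\lambda_H(h)$ for $b\in Q$, $h\in H$. The grading shows that these are right integrals:
\[
\Lambda a=\varepsilon(a)\Lambda,\qquad\lambda(a_1)a_2=\lambda(a)1,\qquad\lambda(\Lambda)=1.
\]
Let the character $\alpha$ and the group-like element $g$ be given by $a\Lambda=\alpha(a)\Lambda$ and $a_1\lambda(a_2)=\lambda(a)g$.
\end{notation}

\begin{lem}\label{lem_int}
For $a,b\in A$ and $G\in\End(A)$ the following hold.
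\begin{enumerate}
\item $\lambda(\Lambda_1a)\Lambda_2=S(a)$.
\item $\tr G=\lambda\bigl(G(\Lambda_1)S^{-1}(\Lambda_2)\bigr)$.
\item $\lambda(S^2(b)a)=\alpha(b_1)\lambda(ab_2)$.
\item $\Lambda_2\ot\Lambda_1=\Lambda_1\ot gS^{-2}(\Lambda_2)$.
\item If $a\in Q$, then $S^2(a)=\phi(y^{(1)}a)S_Q(y^{(2)})$.
\end{enumerate}
\end{lem}
\begin{proof}
Formulas (1)--(4) are Radford's \cite{Ra}; we check them in our conventions. Since $\Lambda$ is a right integral,
\begin{gather*}
\Lambda_1a\ot\Lambda_2=\Lambda_1\ot\Lambda_2S(a),\qquad
\Lambda_1\ot\Lambda_2a=\Lambda_1S^{-1}(a)\ot\Lambda_2,\\
a\Lambda_1\ot\Lambda_2=\alpha(a_1)\Lambda_1\ot S^{-1}(a_2)\Lambda_2.
\end{gather*}
The first identity gives (1). So $\Lambda_1\ot S^{-1}(\Lambda_2)$ is the tensor of dual bases for the form $\lambda(ab)$, which gives (2). It is then enough to check (3) after putting $a=\Lambda_1$ and multiplying by $\Lambda_2$; both sides become $\alpha(b_1)S(b_2)$. It is enough to check (4) after applying $\lambda(?\,a)\ot\id$; both sides become $gS^{-1}(a)$.

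(5): For $a,b\in Q$ and $h\in H$ we have $\lambda(bha)=\phi(ba)\lambda_H(h)$ and $\lambda_H(h\ell_1)S(\ell_2)=h$. Hence by (1)
\begin{align*}
S^2(a)&=\phi(y^{(1)}a)\,\lambda_H\bigl((y^{(2)})_{-1}\ell_1\bigr)S(\ell_2)S\bigl((y^{(2)})_0\bigr)
=\phi(y^{(1)}a)S_Q(y^{(2)}).\qedhere
\end{align*}
\end{proof}

\section{Complexity and wildness}\label{sect_wild}

\begin{defi}
Let $V$ be a module over a finite-dimensional algebra, with syzygies $\Omega^nV$ in a minimal projective resolution. The \textbf{complexity} $\cx V$ is the least integer $c\ge0$ with $\dim\Omega^nV=O(n^{c-1})$, or $\infty$ if there is none.
\end{defi}

The following criterion was stated by Rickard \cite{Ri}. His proof has a gap \cite{Fa}, and the versions in \cite{Fa,FW,BEPW} use finite generation of cohomology. We do not have this hypothesis at our disposal, so we include a proof.

\begin{prop}\label{prop_wild}
A finite-dimensional symmetric algebra having an irreducible module of complexity at least $3$ is wild.
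\end{prop}
\begin{proof}
Assume that the algebra is not wild. Let $L,L'$ be irreducible and not projective, and put $b_n=\dim\Ext^n(L,L')$. We show $b_n\le b_{n-2}+2$ for $n\ge3$, which implies $\cx L\le2$.

For $k\ge1$ let $X=(\Omega^{n-1}L)^k$, $Y=(L')^k$ and $m=\dim X+\dim Y$. The space $E=\Ext^1(X,Y)$ has dimension $k^2b_n$. The stable endomorphism rings of $X$ and $Y$ have dimension $k^2$. The Auslander-Reiten duality $\sHom(Y,X)^*\cong\sHom(X,\Omega Y)$ gives $\dim\sHom(Y,X)=k^2b_{n-2}$.

Choosing cocycles linearly, we get an affine map $\xi\mapsto Z_\xi$ from $E$ to the variety of module structures on $\fK^m$, where $Z_\xi$ is the middle term of $\xi$. Fix a module $Z$. The set $E_Z=\{\xi\mid Z_\xi\cong Z\}$ is the preimage of an orbit, hence locally closed. A tangent vector to $E_Z$ at $\xi$ defines a trivial first order deformation of $Z_\xi$. Thus it lies in the kernel of the composition
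\[
\Ext^1(X,Y)\longrightarrow\Ext^1(Z_\xi,Y)\longrightarrow\Ext^1(Z_\xi,Z_\xi).
\]
By the long exact sequences in the stable category, the kernels of these two maps are quotients of $\sHom(Y,Y)$ and $\sHom(Z_\xi,X)$. The last space has dimension at most $\dim\sHom(X,X)+\dim\sHom(Y,X)$. Therefore $\dim E_Z\le k^2(b_{n-2}+2)$.

By Drozd's theorem \cite{Dr}, the indecomposable modules of each dimension lie in finitely many families with at most one parameter. Taking direct sums, we find a constructible set $\mathcal Z$ of dimension at most $m$ that meets every isomorphism class of $m$-dimensional modules. The constructible set $\{(\xi,Z)\in E\times\mathcal Z\mid Z_\xi\cong Z\}$ maps onto $E$, and its fibres over $\mathcal Z$ are the sets $E_Z$. Hence
\[
k^2b_n\le m+k^2(b_{n-2}+2).
\]
As $m$ is linear in $k$, the claim follows for $k\to\infty$.
\end{proof}

\chapter{Deformations of induced \texorpdfstring{$\YD$}{YD}-modules}

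In section \ref{sect_ind} we deform the induced modules and compute their Shapovalov morphism in the top degree. In section \ref{sect_form} the resulting polynomials reappear in a symmetrizing form. Section \ref{sect_traces} establishes the symmetry of graded traces on which the next chapter rests.

We fix a diagonalizable automorphism $\rho$ of the graded Hopf algebra $Q$ in $\cC$ and extend it to $A$ by the identity of $H$. We assume:
\begin{center}
$\rho=\id$, or $S^2$ is conjugation by a group-like element of $H$.
\end{center}
The theorem in the preface is the case $\rho=\id$. Other $\rho$ are needed only for Corollary \ref{cor_diag}. On a graded space, $\deg$ is the operator that multiplies the $n$-th component by $n$. For an indeterminate $t$ let $\sigma=\rho\,t^{\deg}$, a Hopf algebra automorphism of $A[t^{\pm1}]$.

\section{The induced \texorpdfstring{$\YD$}{YD}-module}\label{sect_ind}

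\begin{defi}
Equip $A^*$ with the product $(pq)(a)=q(a_1)p(a_2)$. The \textbf{twisted double} $\cD$ is the $\fK[t^{\pm1}]$-algebra $(A\ot A^*)[t^{\pm1}]$, with subalgebras $A$ and $A^*$ and relations
\[
pa=a_2\;p\bigl(a_1\,?\,\sigma S(a_3)\bigr),\qquad a\in A,\ p\in A^*.
\]
Let $D=\cD/(t-1)\cD$. A subscript $K$ denotes base change to a commutative $\fK[t^{\pm1}]$-algebra $K$.
\end{defi}

This construction is standard, see \cite{PS}. Via $pv=p(v_{-1})v_0$, a $\cD$-module is the same as a module and comodule over $A[t^{\pm1}]$ with
\begin{equation}\label{eq_yd}
\delta(av)=a_1v_{-1}\sigma S(a_3)\ot a_2v_0 .
\end{equation}
For $\rho=\id$ the algebra $D$ is the Drinfeld double of $A$, and its modules are the Yetter-Drinfeld modules over $Q$ in $\cC$ \cite[Proposition 1.1.7]{W}.

We grade $\cD$ by putting $A(n)$ in degree $n$ and $A(n)^*$ in degree $-n$, and we write $H^*=A(0)^*$. The subalgebras
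\[
D_0=HH^*,\qquad B^+=AH^*,\qquad B^-=HA^*
\]
do not depend on $\sigma$. So they are Hopf subalgebras of the ordinary double, and in particular self-injective. Their modules are the objects of $\cC$, the $Q$-modules in $\cC$ and the $Q$-comodules in $\cC$, respectively. As for the ordinary double, $D=AA^*=A^*A$ is free over $B^+$ and $B^-$ on either side.

\begin{defi}
For $U\in\cX$ let $M(U)=(A\ot_HU)[t^{\pm1}]=(Q\ot U)[t^{\pm1}]$, with the coaction determined by \eqref{eq_yd}. This is a graded $\cD$-module generated by $U$ in degree $0$. Let $\cI(U)=D\ot_{B^-}U$ be its specialization at $t=1$.
\end{defi}

For $\rho=\id$ this is Wolf's induced module \cite[Proposition 3.4.3]{W}. As for any algebra with a triangular decomposition \cite{HN}, $\cI(U)$ has a unique irreducible quotient $L(U)$. It is graded with lowest component $U$ in degree $0$, and the $L(U)$ represent the isomorphism classes of irreducible $D$-modules. In particular $\cI(U)$ lies in a single block. For a block $\fb$ of $D$, let $\cX_\fb$ be the set of all $U$ with $\cI(U)$ in $\fb$.

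\begin{defi}
The \textbf{Shapovalov polynomial} of $U\in\cX$ is
\[
P_U(t)=\frac1{\dim U}\tr\bigl(c^2_{Q,U}(\sigma S^2\ot\id_U)\bigr)\in1+t\fK[t].
\]
Its order of vanishing at $t=1$ is denoted by $d(U)$.
\end{defi}

Define $y^*\in A(N)^*$ by $y^*(bh)=\phi(b)\varepsilon(h)$. Then $(py^*)(yh)=p(h)$ for $p\in H^*$, so $A(N)^*=H^*y^*$.

\begin{prop}\label{prop_top}
In $M(U)$ we have $y^*(y\ot v)=P_U(t)\,(1\ot v)$ for all $v\in U$.
\end{prop}
\begin{proof}
Only the part of $\delta(y\ot v)$ whose second factor has degree $0$ contributes. With $b=y^{(2)}$, this part is
\[
y^{(1)}b_{-2}v_{-1}\sigma S(b_0)\ot b_{-1}v_0
=y^{(1)}(b_{-1}v)_{-1}\,\sigma S_Q(b_0)\ot(b_{-1}v)_0 .
\]
Hence, with $\mu$ the multiplication of $Q$,
\[
y^*(y\ot v)=(\phi\mu\ot\id)\Bigl(y^{(1)}\ot c^2_{Q,U}\bigl(\sigma S_Q(y^{(2)})\ot v\bigr)\Bigr).
\]
Without $\phi$, the right side defines an endomorphism of the irreducible object $Q(N)\ot U$, depending polynomially on $t$. For $\sigma=\id$ it is the top component of the Shapovalov morphism of \cite[Section 3.5]{W}. By Schur's lemma it is a scalar. Its trace is $\phi(y^{(1)}GS_Q(y^{(2)}))$, where $G$ is the partial trace over $U$ of $c^2_{Q,U}(\sigma\ot\id)$. By Lemma \ref{lem_int}(5) this equals $\tr(GS^2)=\dim U\cdot P_U(t)$.
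\end{proof}

\begin{cor}\label{cor_generic}
Let $\fK[t^{\pm1}]\to K$ be a homomorphism to a field, such that no $P_U$ is mapped to zero. Then $\cD_K\cong\prod_{U\in\cX}\End_KM_K(U)$.
\end{cor}
\begin{proof}
We may assume that $K$ is algebraically closed. A non-zero submodule of $M_K(U)$ meets the top component, which is the socle over $Q$. By Proposition \ref{prop_top} it meets the component of degree $0$, so it is all of $M_K(U)$. These irreducible modules are pairwise non-isomorphic, since their tops over $B^+$ are. Finally, $\sum_U(\dim Q\dim U)^2=(\dim A)^2$.
\end{proof}

\section{A symmetrizing form}\label{sect_form}

Let $R=\fK[[s]]$ and $F=\fK((s))$, where $t=\exp(s)$. By Corollary \ref{cor_generic} we can regard $\cD_R$ as an $R$-subalgebra of full rank in $\prod_U\End_RM_R(U)$. We write $\tr_U$ for the trace on $M(U)$ and on its base changes.

Let $u=\sum_iS(a_i)a^i\in\cD$, for homogeneous dual bases $a_i$, $a^i$ of $A$ and $A^*$. Thus $uv=S(v_{-1})v_0$. On a vector killed by the elements of negative degree in $A^*$, it acts as the Drinfeld element $u_0$ of $D_0$. The element $u_0$ is invertible, and it is central in $D_0$ because $S^2|_H=\id$. From \eqref{eq_yd} we get $uav=\sigma S^2(a)uv$. So on each $M_R(U)$,
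\begin{equation}\label{eq_u}
u=t^{\deg}w,\qquad\text{where }w=\rho S^2\ot u_0 .
\end{equation}
The operator $w$ is invertible and diagonalizable over $\fK$. It commutes with $\deg$ and with $D_0$.

\begin{lem}\label{lem_casimir}
The operators $w$, $w^{-1}$ and $s\deg$ on $\bigoplus_UM_R(U)$ belong to $\cD_R$.
\end{lem}
\begin{proof}
For distinct eigenvalues $c$ of $w$, the polynomials $\prod_{n=0}^N(X-ct^n)$ are comaximal in $R[X]$, and their product kills $u$. Hence the projections onto the eigenspaces of $w$ lie in $R[u]$. So do $w^{\pm1}$ and $t^{\deg}$. The logarithmic series of $t^{\deg}$ converges $s$-adically to $s\deg$, and $\cD_R$ is closed in $\prod_U\End_RM_R(U)$.
\end{proof}

\begin{prop}\label{prop_form}
There are $\kappa_U\in\fK^\times P_U(t)^{-1}$ such that $\cD_R$ is its own dual lattice for the form $(X,Y)\mapsto\tau(XY)$, where $\tau=\sum_U\kappa_U\tr_U$. In particular $D$ is a symmetric algebra and
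\begin{equation}\label{eq_conductor}
s^{d(U)}\End_RM_R(U)\subset\cD_R\qquad\text{for all }U\in\cX.
\end{equation}
\end{prop}
\begin{proof}
Let $\gamma=w$ if $\rho=\id$. Otherwise let $\gamma\in H$ be a group-like element implementing $S^2$. In both cases $\gamma$ is a unit of $\cD_R$ acting on $M_R(U)$ as $S^2\ot\gamma_U$, with $\gamma_U\in\mathrm{GL}(U)$. Since $\delta\gamma=(S^2\ot\gamma)\delta$, we have
\[
\gamma b\gamma^{-1}=S^2(b),\qquad\gamma q\gamma^{-1}=q\circ S^{-2}\qquad(b\in A,\ q\in A^*).
\]
Define $\tau_0:\cD_R\to R$ by $\tau_0(ap)=\lambda(a)p(\Lambda)$. By Lemma \ref{lem_int}(3) and (4),
\begin{align*}
\tau_0(ap\,b)&=\alpha(b_1)\lambda(ab_2)p(\Lambda)=\tau_0\bigl(S^2(b)\,ap\bigr),\\
\tau_0(ap\,q)&=\lambda(a)q(\Lambda_1)p(\Lambda_2)
=\lambda(a)p(\Lambda_1)q\bigl(gS^{-2}(\Lambda_2)\bigr)=\tau_0\bigl((q\circ S^{-2})\,ap\bigr).
\end{align*}
Hence $\tau_0(XY)=\tau_0(\gamma Y\gamma^{-1}X)$ for all $X,Y$, so $\tau(X)=\tau_0(\gamma X)$ is a symmetric form.

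Suppose that $X=\sum_ia_ip_i\in D$ lies in the radical of its reduction modulo $s$. The radical is an ideal, so $0=\tau_0(bXq)=\sum_i\lambda(ba_i)(p_iq)(\Lambda)$ for all $b,q$. As $\lambda$ and $\Lambda$ are Frobenius forms on $A$ and $A^*$, we get $X=0$. Thus $\cD_R$ is self-dual, and by Corollary \ref{cor_generic} we have $\tau=\sum_U\kappa_U\tr_U$ with $\kappa_U\in F^\times$.

Choose $\xi\in D_0$ acting as $\gamma_U$ on $U$ and as zero on the other objects of $\cX$. Then $\tau_0(y\xi y^*)\in\fK$ by the definition of $\tau_0$. The element $\gamma^{-1}y\xi y^*$ kills $M_R(W)$ for $W\ne U$, as well as all components of degree less than $N$. By Proposition \ref{prop_top} it maps $y\ot v$ to $P_U(t)S^{-2}(y)\ot v$ for $v\in U$. So $\tau_0(y\xi y^*)=\tau(\gamma^{-1}y\xi y^*)\in\fK^\times\kappa_UP_U(t)$, which proves the claim on $\kappa_U$. Passing to dual lattices in $\cD_R\subset\prod_U\End_RM_R(U)$ gives \eqref{eq_conductor}.
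\end{proof}

\section{Graded traces}\label{sect_traces}

\begin{notation}
We write $\langle n\rangle$ for raising degrees by $n$. The graded decomposition matrix $\bT(z)$ has the entries
\[
\bT_{UW}(z)=\sum_{n\ge0}[\cI(U):L(W)\langle n\rangle]\,z^n,\qquad U,W\in\cX.
\]
It satisfies $\bT(0)=1$, and it is the direct sum of matrices $\bT_\fb$, one for each block.

Let $\mathcal O=\fK[t^{\pm1},z^{\pm1}]$, and let $J\subset\mathcal O^{\cX}$ be the submodule spanned by the vectors
\[
\psi(X)=\bigl(\tr_U(Xz^{\deg})\bigr)_{U\in\cX},\qquad X\in\cD.
\]
\end{notation}

\begin{lem}\label{lem_t1}
The image of $J$ under $t\mapsto1$ is the $\fK[z^{\pm1}]$-span of the columns of $\bT(z)$.
\end{lem}
\begin{proof}
For $X\in D$ we have $\tr(Xz^{\deg}|\cI(U))=\sum_W\bT_{UW}(z)\tr(Xz^{\deg}|L(W))$. By the density theorem, $X$ can be chosen to act on one $L(W)$ as a graded projection onto a line of degree $0$, and as zero on the others.
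\end{proof}

\begin{prop}\label{prop_shear}
The module $J$ is stable under the substitution $t\mapsto tz^{n_H}$.
\end{prop}
\begin{proof}
Write $\zeta=z^{\deg}$. A homogeneous $p\in A^*$ commutes with $\zeta$ up to a power of $z$. So $J$ is spanned by the vectors $(\tr_U(a\zeta p))_U$ with $a\in A$, $p\in A^*$.

The map $b\ot v\mapsto b\ell_1\ot S(\ell_2)v$ is a section of $A\ot U\to A\ot_HU$. Hence $\tr_U(a\zeta p)$ is the trace on $A\ot U$ of
\[
b\ot v\longmapsto p\bigl(b_1v_{-1}\sigma S(b_3)\bigr)\;a\zeta(b_2)\ell_1\ot S(\ell_2)v_0 .
\]
For dual bases $v_i$, $v^i$ of $U$ and $U^*$ put
\[
\eta_U=\sum_iv^i\bigl(S(\ell_2)(v_i)_0\bigr)\,(v_i)_{-1}\ot\ell_1\in H\ot H,
\]
and define $\Xi_\sigma:H\ot H\to A\ot A\ot\mathcal O$ by
\[
\Xi_\sigma(h\ot k)=\Lambda_1\,h\,\sigma S(\Lambda_3)\ot\zeta(\Lambda_2)\,k\,S^{-1}(\Lambda_4).
\]
Lemma \ref{lem_int}(2) gives $\tr_U(a\zeta p)=\bigl(p\ot\lambda(a\,?)\bigr)\Xi_\sigma(\eta_U)$. The functionals $p\ot\lambda(a\,?)$ span $(A\ot A)^*$, so
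\begin{equation}\label{eq_J}
J=\bigl\{(\beta\,\Xi_\sigma(\eta_U))_U\;\big|\;\beta:A\ot A\ot\mathcal O\to\mathcal O\text{ is $\mathcal O$-linear}\bigr\}.
\end{equation}

Now let $\Theta_\sigma(a\ot b)=a\,\sigma S(b_2)\ot b_1$. Its restriction $\Theta$ to $H\ot H$ does not depend on $\sigma$. We compute
\begin{align*}
\Theta_\sigma\Xi_\sigma(h\ot k)
&=\Lambda_1h\,\sigma\bigl(S(\Lambda_4)\Lambda_5\bigr)S(k_2)\,\sigma\zeta S(\Lambda_3)\ot\zeta(\Lambda_2)k_1S^{-1}(\Lambda_6)\\
&=\Xi_{\sigma\zeta}\bigl(hS(k_2)\ot k_1\bigr)=\Xi_{\sigma\zeta}\Theta(h\ot k).
\end{align*}
The same computation applies with $\sigma\zeta^j$ in place of $\sigma$. Let $n=n_H$. Then $\Theta^n(h\ot k)=hS(k_2\cdots k_{n+1})\ot k_1=h\ot k$ by \eqref{eq_exp}. Therefore
\[
\Xi_{\sigma\zeta^n}=\Theta_{\sigma\zeta^{n-1}}\cdots\Theta_{\sigma\zeta}\Theta_\sigma\,\Xi_\sigma .
\]
The substitution turns $\Xi_\sigma$ into $\Xi_{\sigma\zeta^n}$, so the claim follows from \eqref{eq_J}.
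\end{proof}

\begin{cor}\label{cor_roots}
Every zero of $\det\bT(z)$ is a root of unity.
\end{cor}
\begin{proof}
Let $\det\bT(\omega)=0$; then $\omega\ne0$. By Lemma \ref{lem_t1}, the values of $J$ at $(t,z)=(1,\omega)$ lie in a proper subspace of $\fK^\cX$. By Proposition \ref{prop_shear}, so do its values at $(\omega^{jn_H},\omega)$ for every $j\ge0$. By Corollary \ref{cor_generic}, each $\omega^{jn_H}$ is then a zero of the non-zero polynomial $\prod_UP_U$.
\end{proof}

\begin{prop}\label{prop_sl2}
Let $\fb$ be a block, $E=\fK^{\cX_\fb}$, and let $\omega$ be a root of unity. There are subspaces $E_0\subset E_1\subset\cdots$ of $E$ such that both
\begin{align}
\bT_\fb(\omega\exp x)\,E[[x]]&=\sum_{i\ge0}x^iE_i[[x]],\label{eq_x}\\
\bigl\{(\tr_U(X\omega^{\deg}))_{U\in\cX_\fb}\;\big|\;X\in\cD_R\bigr\}&=\sum_{i\ge0}s^iE_i[[s]].\label{eq_s}
\end{align}
Moreover $E_i=E$ as soon as $i\ge d(U)$ for all $U\in\cX_\fb$.
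\end{prop}
\begin{proof}
Put $t=\exp s$ and $z=\omega\exp x$, and keep only the coordinates in $\cX_\fb$. Let $\widehat J\subset E[[s,x]]$ be the $\fK[[s,x]]$-module generated by the image of $J$. It contains $\psi(X)$ for all $X\in\cD_R$. We have $s\partial_x\psi(X)=\psi(X\cdot s\deg)$, so $\widehat J$ is stable under $s\partial_x$ by Lemma \ref{lem_casimir}.

Choose a positive multiple $m$ of $n_H$ with $\omega^m=1$. By Proposition \ref{prop_shear}, $\widehat J$ is stable under $s\mapsto s+mx$, that is, under $\exp(mx\partial_s)$. Modulo any power of the ideal $(s,x)$ this operator is unipotent, and $x\partial_s$ is a polynomial in it.

The operators $s\partial_x$ and $x\partial_s$ generate $\mathfrak{sl}_2$. The spaces $\fK[s,x]_i$ of forms of degree $i$ are irreducible and pairwise non-isomorphic $\mathfrak{sl}_2$-modules. Hence the image of $\widehat J$ modulo $(s,x)^j$ is $\bigoplus_{i<j}E_i\ot\fK[s,x]_i$, with subspaces $E_i$ that do not depend on $j$. They increase with $i$, since $\widehat J$ is stable under multiplication by $s$. By Krull's intersection theorem $\widehat J$ is closed, so
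\[
\widehat J=\prod_{i\ge0}E_i\ot\fK[s,x]_i .
\]
Setting $s=0$ gives \eqref{eq_x} by Lemma \ref{lem_t1}, and setting $x=0$ gives \eqref{eq_s}. The last claim follows from \eqref{eq_s} and \eqref{eq_conductor}.
\end{proof}

\chapter{Blocks of \texorpdfstring{$\YD$}{YD}-modules}

We keep the assumptions of the previous chapter. In section \ref{sect_char} we carry information from \eqref{eq_s} to \eqref{eq_x} and obtain the shape of the irreducible characters. Section \ref{sect_cx} contains the lower bounds for lengths and complexities. The representation type is determined in section \ref{sect_type}.

\section{Characters}\label{sect_char}

Let $K_0$ be the Grothendieck ring of $\cC$. The character of a graded object $V$ is $\ch V=\sum_n[V(n)]z^n\in K_0[z^{\pm1}]$. The characters $\ch\cI(U)=\ch Q\cdot[U]$ are linearly independent over $\ZZ[z]$, and $\ch\cI(U)=\sum_W\bT_{UW}\ch L(W)$.

\begin{thm}\label{thm_char}
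Let $\fb$ be a block of $D$.
\begin{enumerate}
\item The number $d=d(U)$ is the same for all $U\in\cX_\fb$.
\item There are $m\ge1$ and $p_{WU}\in\ZZ[z]$ such that
\[
(1-z^m)^d\ch L(W)=\sum_{U\in\cX_\fb}p_{WU}(z)\ch\cI(U)\qquad\text{for all }W\in\cX_\fb.
\]
\item The matrix $(p_{WU}(1))$ has rank one and no zero column. In particular, there is $W\in\cX_\fb$ such that $(\bT^{-1})_{WU}$ has a pole of order exactly $d$ at $z=1$ for every $U\in\cX_\fb$, and the exponent in (2) cannot be lowered.
\end{enumerate}
\end{thm}
\begin{proof}
(1): Apply Proposition \ref{prop_sl2} with $\omega=1$, and put $E_i=0$ for $i<0$. Let $\mathcal L\subset E((s))$ be the dual of the lattice \eqref{eq_s} for the standard bilinear form. By the right side of \eqref{eq_s}, $\mathcal L$ consists of the Laurent series whose coefficient of $s^{-i}$ lies in $E_{i-1}^\perp$ for all $i$. So $\mathcal L$ contains every homogeneous component of each of its elements.

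Let $f\in\mathcal L$. Consider the central element of $\cD_F$ with coordinates $f_U/\kappa_U$ for $U\in\cX_\fb$, and $0$ otherwise. By the left side of \eqref{eq_s} it pairs integrally with $\cD_R$ under $\tau$. By Proposition \ref{prop_form} it therefore lies in $\cD_R$. Its image in $D$ is central, so it has a single eigenvalue $c$ on $\fb$. Thus
\begin{equation}\label{eq_cong}
f_U\in(c+sR)\,\kappa_U\qquad\text{for all }U\in\cX_\fb.
\end{equation}

As $R$ is complete, the idempotent of $\fb$ lifts to a central idempotent of $\cD_R$. Hence $\kappa=(\kappa_U)_{U\in\cX_\fb}$ lies in $\mathcal L$. Recall that $\kappa_U$ has valuation $-d(U)$. Fix $U$, and let $f$ be the homogeneous component of $\kappa$ of degree $-d(U)$. The coordinate $U$ in \eqref{eq_cong} shows $c=1$. So for every $W\in\cX_\fb$ the monomial $f_W$ is non-zero and has the same valuation as $\kappa_W$. This means $d(W)=d(U)$.

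(2): By Corollary \ref{cor_roots}, the finite poles of $\bT_\fb^{-1}$ are roots of unity. At each of them $E_d=E$ by Proposition \ref{prop_sl2}, so the pole has order at most $d$ by \eqref{eq_x}. Hence $(p_{WU})=(1-z^m)^d\bT_\fb^{-1}$ is a polynomial matrix for suitable $m$. Its coefficients are integers because $\bT(0)=1$.

(3): Return to $\omega=1$. Let $\bar\kappa\in E$ be the coefficient of $s^{-d}$ in $\kappa$. By (1), none of its coordinates is zero. By \eqref{eq_cong}, the coefficients of $s^{-d}$ in the elements of $\mathcal L$ form the line $\fK\bar\kappa$. Thus $E_{d-1}^\perp=\fK\bar\kappa$. The rows of $\bT_\fb(\exp x)^{-1}$ are a basis of the dual of the lattice \eqref{eq_x}. So their coefficients of $x^{-d}$ span the same space $E_{d-1}^\perp$. Up to the factor $(-m)^d$, these coefficients are the rows of $(p_{WU}(1))$.
\end{proof}

\section{Length and complexity}\label{sect_cx}

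The first bound is a variant of the classical use of the Casimir element on Verma modules.

\begin{prop}\label{prop_length}
The length of $\cI(U)$ is at least $d(U)+1$.
\end{prop}
\begin{proof}
Assume $d=d(U)\ge1$ and put $M=M_R(U)$. Let $V$ be the graded submodule of $M/s^dM$ generated by $y\ot U$. Then $s^{d-1}V\ne0$. Since $A(N)^*=H^*y^*$, Proposition \ref{prop_top} gives $V(0)=0$.

For $0\le j<d$ let $n_j>0$ be the lowest degree of $s^jV$. On the component of $s^jV$ of this degree, $u$ acts as $u_0$. By \eqref{eq_u} we have $t^{n_j}=w^{-1}u_0$ there. The left side is unipotent and the right side is diagonalizable. So $t^{n_j}-1$, and with it $s$, kills this component. Hence $0<n_0<\dots<n_{d-1}$.

Each $n_j$ is the lowest degree of a graded composition factor of $M/s^dM$, and thus of $\cI(U)$. Together with $L(U)$ we have found $d+1$ factors.
\end{proof}

\begin{prop}\label{prop_cx}
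Let $U\in\cX_\fb$ and $d=d(U)$.
\begin{enumerate}
\item $\cx\cI(U)\ge d$.
\item If $d\ge1$, then some irreducible module in $\fb$ has complexity at least $d+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L=L(W)$ with $W$ as in Theorem \ref{thm_char}(3), and write $(\bT^{-1})_{WU}=\sum_{j\ge0}c_jz^j$ with $c_j\in\ZZ$. This series has a pole of order $d$ at $z=1$.

The lowest and the highest coefficient of $\ch Q$ are units of $K_0$. So for a graded object $V$, the quotient $\ch V/\ch Q$ has expansions
\[
\chi_+(V)\in K_0((z)),\qquad\chi_-(V)\in K_0((z^{-1})).
\]
The coefficient of $[U]$ in $\chi_+(L)$ is $\sum_jc_jz^j$. Over both $B^+$ and $B^-$ the graded projective modules are the graded injective ones. They have the form $Q\ot Y$ with $Y$ a graded object of $\cC$, being free modules and cofree comodules, respectively. For them $\chi_+=\chi_-=\ch Y$.

(1): Let $Q\ot Y_i$, $i\ge0$, be the minimal graded injective resolution of $L$ over $B^-$. The lowest component of a comodule lies in its socle and is also the lowest component of its injective hull. So $Y_i$ lives in degrees at least $i$, and $\chi_+(L)=\sum_i(-1)^i\ch Y_i$. The multiplicity of $U$ in $Y_i$ is
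\[
b_i=\dim\Ext^i_{B^-}(U,L)=\dim\Ext^i_D(\cI(U),L)\le\dim\Omega^i\cI(U).
\]
Suppose $\cx\cI(U)=c<\infty$. For real $0<z<1$ we get
\[
\sum_j|c_j|z^j\le\sum_ib_iz^i=O\bigl((1-z)^{-c}\bigr).
\]
Hence $c\ge d$.

(2): Let $V=\Omega^nL$, taken over $D$ and with its grading. Projective $D$-modules are projective over $B^\pm$. So over $B^\pm$ we have
\[
V\cong(Q\ot Y^\pm)\oplus\Omega^n_{B^\pm}L
\]
for some graded objects $Y^\pm$. The radical of $B^+$ raises degrees and that of $B^-$ lowers them. Hence $\Omega^n_{B^+}L$ lives in degrees at least $n$, and $\Omega^n_{B^-}L$ in degrees at most $N-n$. It follows that $\chi_\pm(V)$ agrees with $\ch Y^\pm$ in all degrees $j$ with $|j|<n$.

The difference $\chi_+-\chi_-$ is additive and vanishes on projective modules. So its value on $V$ is $(-1)^n$ times its value on $L$. Since $\chi_-(L)$ has no terms of positive degree,
\[
(-1)^nc_j=[Y^+(j):U]-[Y^-(j):U]\qquad\text{for }0<j<n.
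\]
Therefore $\sum_{0<j<n}|c_j|\le2\dim\Omega^nL$. If $\cx L\le d$, these partial sums are $O(n^{d-1})$. Summation by parts then gives $\sum_j|c_j|z^j=O((1-z)^{1-d})$ for $0<z<1$, which contradicts the order of the pole.
\end{proof}

\section{Representation type}\label{sect_type}

The count at the beginning of the next proof is a version of Brauer's argument for blocks of defect one \cite{Br}; see \cite{Ge} for its use with Hecke algebras.

\begin{prop}\label{prop_one}
Let $\fb$ be a block with $d=1$. There are a permutation $U\mapsto U^+$ of $\cX_\fb$ without fixed points, with inverse $U\mapsto U^-$, and integers $n_U>0$, such that the following hold.
\begin{enumerate}
\item The maximal subobject of $\cI(U)$ is isomorphic to $L(U^+)\langle n_U\rangle$.
\item The projective cover of $L(U)$ has the radical layers $L(U)$, $L(U^+)\oplus L(U^-)$ and $L(U)$.
\end{enumerate}
\end{prop}
\begin{proof}
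(1): Fix $W\in\cX_\fb$. Choose an idempotent $e\in\cD_R$ of degree $0$ that acts on $L(W)$ as a projection onto a line of degree $0$, and as zero on the other irreducible modules. Then $eM_R(U)$ has rank $k_U=\bT_{UW}(1)$. The ring $\Gamma=e\cD_Re$ is local with residue field $\fK$. It is self-dual for $\tau$ and contained in $\mathcal E=\prod_U\End_R(eM_R(U))$.

Since $d=1$, the dual of $\mathcal E$ is $s\mathcal E$. Hence $s\mathcal E\subset\Gamma\subset\mathcal E$, and the two successive quotients have the same dimension. So $\Gamma/s\mathcal E$ is a local subalgebra of $\prod_U\mathrm{Mat}_{k_U}(\fK)$ of dimension $\frac12\sum_Uk_U^2$. Its radical is strictly upper triangular in suitable bases, whence
\[
\tfrac12\sum_Uk_U^2\le1+\tfrac12\sum_Uk_U(k_U-1).
\]
Thus every column of the square matrix $\bT_\fb(1)$ has sum at most $2$. By Proposition \ref{prop_length}, every row has sum at least $2$. So all these sums equal $2$, and $\bT_\fb(1)-1$ is a permutation matrix. This gives (1). By Theorem \ref{thm_char}, a row vector without zero entries annihilates $\bT_\fb(1)$. Therefore the permutation has no fixed point.

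(2): The module $De$ is the graded projective cover of $L(W)$. From $\cD_Fe\cong\bigoplus_UM_F(U)\ot(eM_F(U))^*$ we get the usual reciprocity
\[
\ch De=\sum_U\bT_{UW}(z^{-1})\ch\cI(U)=\ch\cI(W)+z^{-n_{W^-}}\ch\cI(W^-).
\]
So the graded composition factors of $De$ are two copies of $L(W)$ and
\[
L'=L(W^+)\langle n_W\rangle,\qquad L''=L(W^-)\langle-n_{W^-}\rangle.
\]
As $D$ is symmetric, the two copies of $L(W)$ are the top and the socle.

If the remaining subquotient were not semisimple, then one of $L'$, $L''$ would occur in the graded projective cover of the other. But by the same description, all factors of the cover of $L'$ have shifts $\ge0$, and all factors of the cover of $L''$ have shifts $\le0$.
\end{proof}

\begin{thm}\label{thm_type}
Let $\fb$ be the block containing $\cI(U)$.
\begin{enumerate}
\item If $d(U)=0$, then $\fb$ is a matrix algebra, and $\cI(U)$ is irreducible and projective.
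\item If $d(U)=1$, then $\fb$ is tame of infinite type, and $\cI(U)$ has length $2$ and complexity $1$.
\item If $d(U)\ge2$, then $\fb$ is wild.
\end{enumerate}
\end{thm}
\begin{proof}
(1): By \eqref{eq_conductor}, $\End_RM_R(U)$ is a direct factor of $\cD_R$.

(2): By Theorem \ref{thm_char}(1), Proposition \ref{prop_one} applies. Every indecomposable non-projective $\fb$-module is a module over $\fb/\operatorname{soc}\fb$. This algebra has radical square zero, and each vertex of its separated quiver lies on exactly two arrows. So the separated quiver is a disjoint union of Euclidean diagrams of type $\widetilde A$. By the reduction of radical square zero algebras to their separated quivers \cite[Section X.2]{ARS}, $\fb$ is tame of infinite type.

The syzygy of an indecomposable module of length $2$ has length $2$ and an irreducible socle, so it is again indecomposable. Hence all $\Omega^n\cI(U)$ have length $2$.

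(3): Combine Propositions \ref{prop_form}, \ref{prop_cx}(2) and \ref{prop_wild}.
\end{proof}

\begin{cor}
Let $\rho=\id$. Then $d(U)\le d(\fK)$ for all $U\in\cX$. In particular, the Drinfeld double of $Q\#H$ is wild if and only if $\sum_n\tr(S^2|Q(n))\,t^n$ has a multiple zero at $t=1$.
\end{cor}
\begin{proof}
For a graded $D$-module $V$ put $\Phi(V)=\tr\bigl(c^2_{V,U}(wz^{\deg}\ot\id)\bigr)$, using the braiding of $\cC$. This is additive in $V$, and $\Phi(V\langle1\rangle)=z\Phi(V)$. For the trivial module $L(\fK)$ it equals $\dim U$.

Since $S^2|_H=\id$, the partial trace over $Q$ of $c^2_{Q,U}(z^{\deg}S^2\ot\id)$ is an endomorphism of $U$ in $\cC$. It is therefore the scalar $P_U(z)$. From
\[
c^2_{Q\ot W,U}=(\id\ot c_{U,W})(c^2_{Q,U}\ot\id)(\id\ot c_{W,U})
\]
we get $\Phi(\cI(W))\in\fK P_U(z)$ for all $W$. Applying $\Phi$ to the formula of Theorem \ref{thm_char}(2) for $L(\fK)$ and comparing orders at $z=1$ gives $d(U)\le d(\fK)$. The last claim follows from Theorem \ref{thm_type}.
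\end{proof}

\chapter{Nichols algebras of diagonal type and of group type}

Section \ref{sect_diag} identifies $d(U)$ in the setting of Wolf's theorem. In section \ref{sect_exa} we determine the representation types in several of his examples.

\section{Nichols algebras of diagonal type}\label{sect_diag}

Let $Q$ be a finite-dimensional Nichols algebra of diagonal type, generated by one-dimensional objects $\fK x_1,\dots,\fK x_\theta$ with braiding matrix $(q_{ij})$. In characteristic zero every finite-dimensional pre-Nichols algebra of diagonal type is of this form \cite{An}. Let $\Delta_+$ be the set of positive roots. For $\beta\in\Delta_+$ the scalar $q_\beta=\prod_{i,j}q_{ij}^{\beta_i\beta_j}$ has finite order $N_\beta\ge2$, and the $\ZZ^\theta$-graded Hilbert series of $Q$ is
\[
\prod_{\beta\in\Delta_+}\bigl(1+X^\beta+\dots+X^{(N_\beta-1)\beta}\bigr),
\]
see \cite{HS}. Let $U$ be one-dimensional, and let $r_i$ be the scalar by which $c^2_{Q,U}$ acts on $x_i\ot U$. Put $r^\beta=\prod_ir_i^{\beta_i}$, $q^\beta=\prod_iq_{ii}^{\beta_i}$ and $|\beta|=\sum_i\beta_i$. The value at $U$ of the polynomial in \cite[Theorem 5.2.19]{W} is
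\begin{equation}\label{eq_wolf}
\prod_{\beta\in\Delta_+}\prod_{k=1}^{N_\beta-1}\bigl(r^\beta-q^\beta q_\beta^{-k}\bigr).
\end{equation}

\begin{prop}\label{prop_diag}
Let $H$ be semisimple and $\rho=\id$. Then $d(U)$ is the number of vanishing factors in \eqref{eq_wolf}.
\end{prop}
\begin{proof}
We have $S^2(x_i)=q_{ii}^{-1}x_i$. So $P_U(t)$ is the Hilbert series evaluated at $X_i=tr_i/q_{ii}$, that is,
\[
P_U(t)=\prod_{\beta\in\Delta_+}\prod_{k=1}^{N_\beta-1}\bigl(t^{|\beta|}r^\beta/q^\beta-q_\beta^{-k}\bigr).
\]
Each factor has at most a simple zero at $t=1$.
\end{proof}

Over a semisimple $H$ the $r_i$ are roots of unity. The automorphism $\rho$ lets us reach all other values.

\begin{cor}\label{cor_diag}
Let $Q$ and $U$ be as above, but over an arbitrary Hopf algebra with bijective antipode. Let $d$ be the number of vanishing factors in \eqref{eq_wolf}. Then $\cI(U)$ has length at least $d+1$. Its length is $1$ if and only if $d=0$, and it is $2$ if and only if $d=1$. For every composition factor $L(W)$ of $\cI(U)$, exactly $d$ factors of the polynomial vanish at $W$.
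\end{cor}
\begin{proof}
By \cite[Corollary 1.1.23]{W}, composition factors can be computed among $\ZZ^\theta$-graded subobjects. Twisting by a $2$-cocycle on $\ZZ^\theta$ multiplies the homogeneous components of action and coaction by non-zero scalars, and it does not change \eqref{eq_wolf}. So we may assume $q_{ij}=1$ for $i>j$. Then all $q_{ij}$ are roots of unity, because the sum of the $i$-th and the $j$-th simple root is a root whenever $i\ne j$ and $q_{ij}q_{ji}\ne1$.

Hence $Q$ can be realized over a finite abelian group containing an element that acts on each $x_i$ by $q_{ii}^{-1}$. Take its group algebra for $H$, and put $\rho(x_i)=r_ix_i$. In the $Q$-coaction of the given module \cite[Section 3.4]{W}, the object $U$ enters only through its double braiding with the tensor factor to which the antipode is applied. This double braiding acts as $\rho$. By \eqref{eq_yd}, the given module therefore has the same action and coaction as the $D$-module $\cI(\fK)$ for the new data.

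A composition factor generated in degree $\eta\in\ZZ^\theta$ has the parameters $r_i\prod_j(q_{ij}q_{ji})^{\eta_j}$. The computation in Proposition \ref{prop_diag}, with $\rho$ inserted, shows that its order of vanishing for the new data is the number of factors vanishing at these parameters. Now apply Theorem \ref{thm_char}(1), Proposition \ref{prop_length} and Theorem \ref{thm_type}.
\end{proof}

\section{Examples}\label{sect_exa}

Here $H$ is the group algebra of a finite group, $\rho=\id$ and $\dim U=1$.

\begin{exa}
Let $\omega$ be a primitive third root of unity, $q_{11}=\omega$, $q_{22}=-1$ and $q_{12}q_{21}=-\omega$. As computed in \cite[Section 5.3]{W}, the product \eqref{eq_wolf} is
\[
(r_1-1)(r_1-\omega^2)(r_2-1)(r_1^2r_2-\omega^2)(r_1r_2+\omega^2)(r_1r_2+1).
\]
Two factors vanish exactly at the $14$ points $(r_1,r_2)$ in the list
\begin{gather*}
(1,\pm1),\quad(1,\pm\omega^2),\quad(\omega^2,\pm1),\quad(\omega^2,\pm\omega),\quad(\pm\omega,1),\\
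(-1,1),\quad(-\omega^2,1),\quad(-1,\omega^2),\quad(-\omega^2,\omega),
\end{gather*}
and three factors never do. At these points the block of $\cI(U)$ is wild. At every other zero it is tame, and the maximal subobject of $\cI(U)$ is irreducible.
\end{exa}

\begin{exa}
Let $Q$ be the Nichols algebra of a quandle with a cocycle whose diagonal values are $-1$. Assume that $c^2_{Q,U}$ acts on $Q(1)\ot U$ by a scalar $r$. Then $S^2=-\id$ on $Q(1)$, so $P_U(t)$ is the Hilbert series of $Q$ evaluated at $-rt$.

Write $(k)=1+X+\dots+X^{k-1}$. The table lists $d(U)$ for the Fomin-Kirillov algebras and the $1280$-dimensional algebra of \cite[Section 4.3]{W}; for the Hilbert series see \cite{GHV}. For all other orders of $-r$ we have $d(U)=0$.
\[
\begin{array}{r|l|ccccc}
 & &\multicolumn{5}{c}{\text{order of }-r}\\
\dim Q&\text{Hilbert series}&2&3&4&5&6\\ \hline
12&(2)^2(3)&2&1&0&0&0\\
576&(2)^2(3)^2(4)^2&4&2&2&0&0\\
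8294400&(4)^4(5)^2(6)^4&8&4&4&2&4\\
1280&(4)^4(5)&4&0&4&1&0
\end{array}
\]
In the first, second and fourth row, the non-zero entries are exactly the reducible cases that Wolf found by computer. The two entries $1$ give tame blocks, and the corresponding maximal subobjects, of dimensions $6$ and $640$ by \cite{W}, are irreducible. All other non-zero entries give wild blocks.
\end{exa}

\renewcommand{\bibname}{References}
\end{document}
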